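\documentclass[pre,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\uvec}[1]{\hat{\vec{#1}}}
\newcommand{\avr}[1]{\langle#1\rangle}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\Qj}{\mathcal{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\jd}{\tilde\jmath}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Glass Transition in Driven Granular Fluids:\\
Mode Coupling in the Exact Stationary State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a mode-coupling theory for driven granular fluids without
factorizing the stationary distribution. The slow part of the memory kernel is
expressed through the force on a dual current, and the vertices of this force
are calculated exactly. For every collision rule and driving force they have
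their equilibrium form, with the static correlations of the driven state. The
explicit dependence on the coefficient of restitution, $\varepsilon$, found in
earlier theories is shown to contradict stationarity. If the jammed packing has
a nonzero contact number, the new equations have a glass transition strictly
below jamming, for all $\varepsilon$ and in all dimensions $D\ge2$. For grains
in a bath with strong drag we obtain the dependence on $\varepsilon$ without any
mode-coupling approximation. To first order in the inverse drag they move like
elastic Brownian spheres of a smaller diameter, so that dissipation raises the
critical packing fraction and leaves the critical exponents unchanged.
\end{abstract}

\maketitle

\section{Introduction}

Many dense fluids cease to flow without becoming ordered. For colloidal hard
spheres, mode-coupling theory (MCT) describes the onset of this arrest with the
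static structure factor as its only input \cite{goetze09}. Fluidized grains slow
down in much the same way, in experiments \cite{abate06,reis07} as well as in
simulations \cite{gholami11}, although they are far from equilibrium.

What becomes of the glass transition under driving has been studied in several
settings. In mean-field spin models it survives nonthermal forcing at a shifted
location \cite{berthier13}. Irreversible forces that preserve the Boltzmann
distribution leave the MCT transition in place \cite{ghimenti24}. For
self-propelled particles, Szamel and coworkers set up the projection formalism
in the true stationary state \cite{szamel15,szamel19}. They neglect stationary
currents and obtain vertices that contain equal-time velocity correlations.

The theory for inelastic hard spheres is due to Kranz, Sperl and Zippelius
\cite{kranz10,sperl12,kranz13}. We refer to Ref.~\cite{kranz13} as KSZ. They find
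the equilibrium memory kernel multiplied by
\begin{equation}
  \label{eq:Aq}
  A_q(\varepsilon)=\Big[1+\frac{1-\varepsilon}{1+\varepsilon}S_q\Big]^{-1},
\end{equation}
where $S_q$ is the structure factor. This factor raises the critical packing
fraction, $\varphi_c$, by up to about ten percent and makes the critical
exponents depend on $\varepsilon$. Three assumptions are made in addition to
those of equilibrium MCT: the velocities are independent of the positions and of
each other, the elastic Yvon-Born-Green (YBG) relations hold, and $S_q$ is that
of elastic spheres. The later theory of granular rheology
\cite{kranz18,kranz20} retains Eq.~\eqref{eq:Aq}. Simulations show, however,
that velocities and positions are correlated at short distances
\cite{soto01,pago01}.

Here we do without these assumptions and obtain three results. (i) The vertices
can be calculated exactly in any stationary state. In the resulting MCT, $A_q$
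is absent, and dissipation affects the arrest through the static structure
alone. (ii) This theory has a transition strictly below the jamming density,
$\varphi_J$. KSZ inferred such an ordering from their numerical results and left
its general validity open. (iii) For strong drag the dependence on
$\varepsilon$ follows from a systematic expansion of the $N$-particle dynamics.
The new theory agrees with this expansion, while Eq.~\eqref{eq:Aq} does not.

Sections~\ref{sec:model} and \ref{sec:micro} introduce the model and its
microscopic description. Results (i) and (ii) are derived in
Sec.~\ref{sec:glass}, and the tagged particle is treated in
Sec.~\ref{sec:tagged}. Section~\ref{sec:drag} contains result (iii). We discuss
the results and their limits in Secs.~\ref{sec:discussion} and
\ref{sec:conclusion}. The longer calculations are given in the appendices.

\section{Model}
\label{sec:model}

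\subsection{Inelastic Hard Spheres}

We consider $N$ identical spheres of diameter $\sigma$ and unit mass in a
periodic box of dimension $D\ge2$, at number density $n$ and packing fraction
$\varphi$. A collision changes the normal relative velocity according to
\begin{equation}
  \label{eq:rule}
  \uvec r_{12}\cdot\vec v_{12}'=-\varepsilon\,\uvec r_{12}\cdot\vec v_{12},
  \qquad 0\le\varepsilon\le1.
\end{equation}
This rule is not used before Sec.~\ref{sec:drag}. Up to that point,
$\varepsilon$ may depend on the impact speed and the spheres may be rough.

\subsection{Driving Force}

Any driving that maintains a stationary state is admitted. One example is the
momentum-conserving random force of KSZ. Another is a bath with drag $\gamma$
and temperature $T_b$,
\begin{equation}
  \label{eq:bath}
  \dot{\vec v}_i=-\gamma\vec v_i+\sqrt{2\gamma T_b}\,\vec\xi_i(t),
\end{equation}
where the $\vec\xi_i$ are independent white noises of unit strength. This is a
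standard model for grains in a fluidizing medium; see Ref.~\cite{yuste26} for a
recent study of its structure.

\subsection{The Granular Fluid}

We assume a stationary state that is homogeneous, isotropic and symmetric under
spatial inversion, with a finite granular temperature $T=\avr{v_i^2}/D$. Of the
equations of motion we need only
\begin{equation}
  \label{eq:kin}
  \dot{\vec r}_i=\vec v_i .
\end{equation}
Collisions and driving may make the velocities jump, but not the positions. If
the total momentum is conserved, we give each of its components a Gaussian
distribution of variance $NT$. This has no effect in the thermodynamic limit.

\section{Microscopic Description}
\label{sec:micro}

\subsection{Observables}

The density and the longitudinal current are
\begin{equation}
  \rho_{\vec q}=\frac1{\sqrt N}\sum_ie^{-i\vec q\cdot\vec r_i},\qquad
  j_{\vec q}=\frac1{\sqrt N}\sum_i(\uvec q\cdot\vec v_i)\,e^{-i\vec q\cdot\vec r_i},
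\end{equation}
so that $\dot\rho_{\vec q}=-iqj_{\vec q}$. A smooth function $B$ of the
positions alone will be called \emph{configurational}. By Eq.~\eqref{eq:kin},
$\dot B=\sum_i\vec v_i\cdot\nabla_iB$.

\subsection{Dynamics}

We regard observables as random variables on the ensemble of stationary
trajectories, with scalar product $\avr{X|Y}=\avr{X^*Y}$ and norm $\|X\|$. The
time shift $X(t)=e^{t\Lv}X$ preserves this product. Hence
$\Lv^\dagger=-\Lv$. This expresses stationarity and does not require invariance
under time reversal.

Since $\avr{B|X(t)}=\avr{B(-t)|X}$, we have for configurational $B$ and any $X$
of finite norm
\begin{equation}
  \label{eq:stat}
  \avr{B|\dot X}:=\frac{d}{dt}\avr{B|X(t)}\Big|_{t=0}=-\avr{\dot B|X}.
\end{equation}
The left-hand side includes all collisions and the driving. It is the matrix
element that KSZ evaluate with a pseudo-Liouville operator. The right-hand side
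is a plain equal-time average.

Laplace transforms are defined by $\hat f(s)=\int_0^\infty e^{-st}f(t)\,dt$. The
resolvent $\R=(s-\Lv)^{-1}$ satisfies
\begin{equation}
  \label{eq:pos}
  \Re\avr{X|\R X}=(\Re s)\,\|\R X\|^2 .
\end{equation}

\subsection{Phase Space Averages}

All averages refer to the true stationary state. We write $S_q=\|\rho_{\vec
q}\|^2$, $nc_q=1-1/S_q$ and $J_q=\|j_{\vec q}\|^2$. In the notation of KSZ,
$J_q=TS_{\ell\ell}(q)$. The coherent scattering function
$\phi(q,t)=\avr{\rho_{\vec q}|\rho_{\vec q}(t)}/S_q$ is real by inversion
symmetry. Equation~\eqref{eq:stat} shows that $\dot\phi(q,0)$ is imaginary.
Therefore it vanishes, and $\avr{\rho_{\vec q}|j_{\vec q}}=0$.

Let $\vec v$ be the vector of all $ND$ velocity components. We denote its mean
and its covariance matrix at given positions $\vec r$ by $\bar{\vec v}(\vec r)$
and $\Theta(\vec r)$. The mean need not vanish, and the covariance need not be
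diagonal. We assume that $\Theta$ is invertible and define \emph{dual
velocities}
\begin{equation}
  \label{eq:w}
  \vec w=\Theta^{-1}(\vec v-\bar{\vec v}).
\end{equation}
They resemble canonical momenta for a position-dependent mass matrix
(cf.~Ref.~\cite{eberle24}). By construction, their averages at given positions
are
\begin{equation}
  \label{eq:dual}
  \avr{w_i^\alpha}_{\vec r}=0,\qquad
  \avr{w_i^\alpha v_k^\beta}_{\vec r}=\delta_{ik}\delta^{\alpha\beta}.
\end{equation}
The unknown functions $\bar{\vec v}$ and $\Theta$ will not appear in any final
formula.

\section{The Granular Glass Transition}
\label{sec:glass}

\subsection{Equations of Motion}

We use the projection method \cite{mori65}. Let $\Pj$ project onto
$e_1=\rho_{\vec q}/\sqrt{S_q}$ and $e_2=j_{\vec q}/\sqrt{J_q}$, and let
$\Qj=1-\Pj$. By Eq.~\eqref{eq:pos}, $\Pj\R\Pj$ is invertible on this plane for
$\Re s>0$. We call its inverse $\Z$ and set $\Z\Qj=0$.

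The continuity equation reads $\Lv e_1=-i\Omega_qe_2$, with
\begin{equation}
  \label{eq:Omega}
  \Omega_q^2=q^2J_q/S_q .
\end{equation}
It implies $\R(se_1+i\Omega_qe_2)=e_1$ and
$\R^\dagger(s^*e_1-i\Omega_qe_2)=e_1$. These relations fix the first column and
the first row of $\Z$,
\begin{equation}
  \Z=\begin{pmatrix}s&i\Omega_q\\ i\Omega_q&s+\hat M(q,s)\end{pmatrix},
\end{equation}
and the remaining entry defines $\hat M$. Inverting the matrix gives
$\hat\phi^{-1}=s+\Omega_q^2/(s+\hat M)$, or
\begin{equation}
  \label{eq:exact}
  \ddot\phi(q,t)+\Omega_q^2\phi(q,t)+\int_0^td\tau\,M(q,t-\tau)\dot\phi(q,\tau)=0 .
\end{equation}
The kernel $M$ includes the instantaneous friction. It is of positive type,
$\Re\hat M\ge0$, because $\Pj\R\Z e_2=e_2$ and Eq.~\eqref{eq:pos} give
$\Re(s+\hat M)=(\Re s)\|\R\Z e_2\|^2\ge\Re s$.

Equation~\eqref{eq:exact} is exact. The second kernel of KSZ, $L(q,t)$, which
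they find to vanish within the mode-coupling approximation, vanishes
identically.

\subsection{Sound Waves}

The exact short-time expansion is $\phi=1-\Omega_q^2t^2/2+o(t^2)$, so the bare
speed of sound is $C_q^2=TS_{\ell\ell}(q)/S_q$. KSZ obtain this value times
$[1+\varepsilon+(1-\varepsilon)S_q]/2$, because their two off-diagonal
frequencies differ. The difference of the two frequencies is proportional to
the time derivative of the equal-time average $\avr{\rho_{\vec q}|j_{\vec q}}$,
and by Eq.~\eqref{eq:stat} it must vanish. The extra factor therefore shows that
the factorized distribution is not stationary for $\varepsilon<1$. It is one of
the two sources of $A_q$. The other is a difference between the left and the
right vertex, to which we now turn.

\subsection{The Dual Current}

We define
\begin{equation}
  \jd_{\vec q}=\frac1{\sqrt N}\sum_i(\uvec q\cdot\vec w_i)\,e^{-i\vec q\cdot\vec r_i},
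\end{equation}
and assume that its norm stays finite as $N\to\infty$. For a factorized
distribution, $\jd_{\vec q}=j_{\vec q}/T$. In general, Eq.~\eqref{eq:dual} gives
$\avr{\jd_{\vec q}|B}=0$ and $\avr{\jd_{\vec q}|j_{\vec q}}=1$. Together with
Eq.~\eqref{eq:stat} it also gives, for every configurational $B$,
\begin{equation}
  \label{eq:yvon}
  \avr{\jd_{\vec q}|\dot B}=-\avr{B|\dot{\jd}_{\vec q}}^*
  =\frac1{\sqrt N}\sum_i\avr{e^{i\vec q\cdot\vec r_i}\,\uvec q\cdot\nabla_iB}.
\end{equation}
This is the relation known in equilibrium as Yvon's identity. Here it holds in
any stationary state. The coupling of the force $\dot{\jd}_{\vec q}$ to the
structure involves neither the velocities nor the collision rule.

It remains to show that this force determines the memory. Since
$\Pj\jd_{\vec q}=j_{\vec q}/J_q$, we have
\begin{equation}
  \label{eq:Z}
  Z(q,s):=\avr{\jd_{\vec q}|\Z\jd_{\vec q}}=\frac{s+\hat M}{J_q},\qquad
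  \hat\phi^{-1}=s+\frac{q^2}{S_qZ}.
\end{equation}
Let $\G=\Qj(s-\Qj\Lv\Qj)^{-1}\Qj$ be the reduced resolvent, and let
\begin{equation}
  \label{eq:K}
  \hat K(q,s)=-\avr{\jd_{\vec q}|(\Lv+\Lv\G\Lv)\jd_{\vec q}} .
\end{equation}
For smooth forces this equals $\avr{\dot{\jd}_{\vec q}|\G\dot{\jd}_{\vec q}}$,
the transformed autocorrelation of the force under the reduced dynamics. In
Appendix~\ref{app:kernel} we show that Eq.~\eqref{eq:K} remains well defined for
hard collisions and white noise, and that for all real $s>0$
\begin{equation}
  \label{eq:bound}
  |Z-\hat K|\le s\|\jd_{\vec q}\|^2+2\|\jd_{\vec q}\|\sqrt{sZ}.
\end{equation}
In the fluid, $Z$ and $\hat K$ thus have the same limit as $s\to0$. In the
glass, $Z$ has a pole at $s=0$, the difference stays bounded, and the glass form
factor $f_q=\phi(q,t\to\infty)$ obeys
\begin{equation}
  \label{eq:fexact}
  \frac{f_q}{1-f_q}=\frac{S_q}{q^2}\lim_{s\to0}s\hat K(q,s).
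\end{equation}
Equations~\eqref{eq:yvon}--\eqref{eq:fexact} involve no approximation. The
freedom to exchange $j_{\vec q}$ for $\jd_{\vec q}$ is akin to the gauge
invariance of Green-Kubo formulas \cite{marcolongo16}.

\subsection{The Mode Coupling Approximation}

The pair modes, made orthogonal to the density, are
\begin{equation}
  B_{\vec k\vec p}=\rho_{\vec k}\rho_{\vec p}
  -\rho_{\vec q}\,\frac{S^{(3)}(\vec k,\vec p)}{\sqrt NS_q},
  \qquad \vec k+\vec p=\vec q,
\end{equation}
with $S^{(3)}=\sqrt N\avr{\rho_{\vec q}|\rho_{\vec k}\rho_{\vec p}}$. Inserting
$\nabla_i\rho_{\vec k}=-i\vec ke^{-i\vec k\cdot\vec r_i}/\sqrt N$ into
Eq.~\eqref{eq:yvon}, we find the vertex
\begin{equation}
  \label{eq:V}
  \mathcal V_{\vec q\vec k\vec p}=\avr{\jd_{\vec q}|\dot B_{\vec k\vec p}}
  =-\frac{i}{\sqrt N}\Big[(\uvec q\cdot\vec k)S_p+(\uvec q\cdot\vec p)S_k
  -q\frac{S^{(3)}}{S_q}\Big].
\end{equation}
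The other vertex is $\avr{B_{\vec k\vec p}|\dot{\jd}_{\vec q}}=-\mathcal V^*_{\vec
q\vec k\vec p}$. Both expressions are exact, and no YBG relation is needed. In
KSZ the two vertices differ in modulus by a factor $(1+\varepsilon)/2$, which
Eq.~\eqref{eq:stat} excludes.

We now make the approximations of equilibrium MCT \cite{goetze09} and no
others. The force is replaced by its component along the pair modes, and their
correlations are factorized,
\begin{equation}
  K(q,t)\approx\frac12\sum_{\vec k}
  \frac{|\mathcal V_{\vec q\vec k\vec p}|^2}{S_kS_p}\,\phi(k,t)\phi(p,t).
\end{equation}
The triplet correlation is replaced by $S_qS_kS_p$. The rest of $Z$ is
represented by $(s+\nu_q)/J_q$ with a constant friction $\nu_q$. The reduced
kernel $m=S_qK/q^2$ then becomes
\begin{equation}
  \label{eq:m}
  m[\phi](q,t)=\frac{nS_q}{2q^2}\int\frac{d^Dk}{(2\pi)^D}\,S_kS_p
  \big[(\uvec q\cdot\vec k)c_k+(\uvec q\cdot\vec p)c_p\big]^2\phi(k,t)\phi(p,t).
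\end{equation}

\subsection{The Approximate Equation of Motion and the Phase Diagram}
\label{sec:phase}

We arrive at
\begin{equation}
  \label{eq:mct}
  \ddot\phi(q,t)+\nu_q\dot\phi(q,t)+\Omega_q^2\phi(q,t)
  +\Omega_q^2\int_0^td\tau\,m[\phi](q,t-\tau)\dot\phi(q,\tau)=0,
\end{equation}
and, for the glass form factor,
\begin{equation}
  \label{eq:f}
  \frac{f_q}{1-f_q}=m[f](q).
\end{equation}
These are the equilibrium equations, evaluated with the structure factor
$S_q(\varphi,\varepsilon)$ of the driven state. Velocity correlations affect
$\Omega_q$ and $\nu_q$, but they do not enter Eq.~\eqref{eq:f}. The known
scaling laws \cite{goetze09} carry over, with exponents fixed by $S_q$.

The existence of a transition can be established without knowing $S_q$ in
detail. As in numerical work, all wave numbers are restricted to a window
$0<\Lambda_0\le q\le\Lambda$, on which $S_q$ is continuous and positive. The
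glass form factor is the largest solution of Eq.~\eqref{eq:f}
\cite{goetze95}, and $\varphi_c$ is the infimum of the packing fractions at
which it is nonzero.

Consider a shell $I=[k_0,5k_0/4]$ inside the window and define
\begin{equation}
  \label{eq:crit}
  g(k_0)=a_D\,\big(\min_IS_k\big)^3\,nk_0^{D-1}\int_Ic_k^2\,dk,
\end{equation}
with the constant $a_D>0$ given in Appendix~\ref{app:shell}. There we prove, for
an arbitrary structure factor,
\begin{equation}
  \label{eq:arrest}
  g(k_0)\ge4\quad\Longrightarrow\quad
  f_q\ge\tfrac12\Big[1+\sqrt{1-4/g(k_0)}\Big]\quad\text{for all }q\in I .
\end{equation}

We make two assumptions on the statics. First, $S_q-1=O(n)$ uniformly on the
window as $n\to0$. Second, as $\varphi\to\varphi_J$, the structure factor
converges, uniformly on compact intervals of $q>0$, to that of a packing with
$z>0$ contacts per particle,
\begin{equation}
  \label{eq:jam}
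  S_k^J=1+z\,y_D(k\sigma)+o\big(k^{-(D-1)/2}\big),\qquad k\to\infty .
\end{equation}
Here $y_D(x)$ is the angular average of $e^{ix\cos\theta}$ in $D$ dimensions,
e.g., $y_3(x)=\sin(x)/x$. Equation~\eqref{eq:jam} is the Fourier transform of a
contact shell and an integrable remainder (cf.~Ref.~\cite{donev05}).

Since $y_D(x)$ oscillates with an amplitude proportional to $x^{-(D-1)/2}$, the
jammed packing has $g(k_0)\propto z^2k_0/(n\sigma^{D-1})$ for large $k_0$. We fix
$k_0$ such that $g(k_0)>4$. By continuity this inequality persists on an interval
of packing fractions below $\varphi_J$, and Eq.~\eqref{eq:arrest} applies there.

At low density, $c_k$ is bounded, so that $f_q\le m[f](q)\le Cn\max_kf_k^2$ with
a constant $C$. As $f_k\le1$, only the solution $f\equiv0$ exists for $Cn<1$. We
conclude that
\begin{equation}
  \label{eq:order}
  0<\varphi_c(\varepsilon)<\varphi_J
\end{equation}
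for every window that contains $I$. The upper bound on $\varphi_c$ does not
depend on the window. The transition is discontinuous, because the same
quadratic estimate keeps $\max_kf_k$ away from zero for any nonzero solution.

The result holds in all dimensions $D\ge2$, for every collision rule and driving
force that meet the two assumptions. That a contact shell dominates the kernel at
large wave numbers is known from the MCT of adhesive spheres
\cite{bergenholtz99}.

\section{Tagged Particle Dynamics}
\label{sec:tagged}

For a tagged particle we use $\rho^s_{\vec q}=e^{-i\vec q\cdot\vec r_s}$ and
$\jd^s_{\vec q}=(\uvec q\cdot\vec w_s)\rho^s_{\vec q}$. The steps that led to
Eqs.~\eqref{eq:exact} and \eqref{eq:bound} are unchanged, with $S_q$ replaced by
$1$ and $J_q$ by $T$. The pair modes are
$B^s_{\vec k\vec p}=\rho_{\vec k}\rho^s_{\vec p}-\rho^s_{\vec q}S_k/\sqrt N$.
Equation~\eqref{eq:dual} gives the exact vertex
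\begin{equation}
  \avr{\jd^s_{\vec q}|\dot B^s_{\vec k\vec p}}
  =-\frac{i}{\sqrt N}\big[\uvec q\cdot\vec k+(\uvec q\cdot\vec p)S_k-qS_k\big]
  =\frac{i}{\sqrt N}(\uvec q\cdot\vec k)(S_k-1).
\end{equation}
The incoherent scattering function $\phi_s$ therefore obeys an equation of the
form \eqref{eq:mct}, with frequency $q\sqrt T$ and kernel
\begin{equation}
  m_s(q,t)=\frac n{q^2}\int\frac{d^Dk}{(2\pi)^D}\,S_kc_k^2(\uvec q\cdot\vec k)^2
  \phi(k,t)\phi_s(p,t).
\end{equation}
The factor $(1+\varepsilon)/2$ of Refs.~\cite{sperl12,kranz13} is absent.

\section{The Limit of Strong Drag}
\label{sec:drag}

\subsection{The Effective Diameter}

We now take smooth spheres, Eq.~\eqref{eq:rule}, in the bath of
Eq.~\eqref{eq:bath}. The length $\ell=\sqrt{T_b}/\gamma$ is assumed to be small
compared with the typical gap between neighbors. Apart from this, the density
and $\varepsilon$ are arbitrary. A high-friction expansion for inelastic
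particles was carried out earlier with an Enskog closure \cite{marconi07}. Here
we expand the $N$-particle dynamics itself. The calculation is a boundary-layer
expansion, whose assumptions are stated in Appendix~\ref{app:drag}. We do not
prove error bounds for it.

In configuration space, each contact $r_{ij}=\sigma$ is a face with an inward
unit normal $\vec e$. Let $\psi$ be a configurational observable with $\vec
e\cdot\nabla\psi=0$ on all faces, and let $H=\nabla\nabla\psi$. On the time scale
$\tau=T_bt/\gamma$ we find
\begin{equation}
  \label{eq:weak}
  \partial_\tau\avr\psi=\avr{\Delta\psi}
  -\ell\,\Gamma(\varepsilon)\oint P_0\;\vec e\cdot H\vec e+o(\ell).
\end{equation}
The integral runs over all faces, and $P_0$ is the distribution of positions at
zeroth order in $\ell$. The number $\Gamma(\varepsilon)$ is the excess of
particles next to an inelastic wall, in units of $\ell$ times the bulk density.

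We compare this with elastic Brownian spheres of diameter $\sigma-\delta$ and
distribution $P$. Their faces are displaced outward by $b=\delta/\sqrt2$. For the
same $\psi$, smoothly continued, Green's formula gives
$\partial_\tau\avr\psi=\avr{\Delta\psi}+\oint P\,\vec e\cdot\nabla\psi$. On the
displaced faces, $\vec e\cdot\nabla\psi=-b\,\vec e\cdot H\vec e+O(b^2)$. This
reproduces Eq.~\eqref{eq:weak} if
\begin{equation}
  \label{eq:delta}
  \delta=\sqrt2\,\Gamma(\varepsilon)\,\ell .
\end{equation}
For a Neumann eigenfunction of $\Delta$, Eq.~\eqref{eq:weak} is a closed equation
for $\avr\psi$, and these functions form a complete set. Hence the two systems
have the same positional statics and dynamics to first order in $\ell$. The
diameter $\sigma-\delta$ is a nonequilibrium analog of the Barker-Henderson
diameter \cite{barker67}.

In Appendix~\ref{app:wall} we show that, for $0\le\varepsilon<1$,
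\begin{equation}
  \label{eq:Gamma}
  0<\Gamma(\varepsilon)\le1-\varepsilon,\qquad
  \Gamma(\varepsilon\to1)\simeq\sqrt{2/\pi}\,(1-\varepsilon),\qquad
  \Gamma(0)\approx0.52 .
\end{equation}

\subsection{The Transition Line}

The inelastic fluid behaves like an elastic one at packing fraction
$\varphi(1-\delta/\sigma)^D$. Consequently,
\begin{equation}
  \label{eq:shift}
  \varphi_c(\varepsilon)=\varphi_c(1)\Big[1+\sqrt2\,D\,\Gamma(\varepsilon)
  \frac{\sqrt{T_b}}{\gamma\sigma}+o(\ell)\Big],
\end{equation}
and the critical exponents are unchanged at this order. We have assumed that the
local correction \eqref{eq:delta} carries over to the thermodynamic limit, and
that the transition depends smoothly on the dynamics. No mode-coupling
approximation has been made. One may insert the MCT values $\varphi_c(1)=0.516$
in $D=3$ \cite{franosch97} and $0.697$ in $D=2$ \cite{bayer07}, a measured value,
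or the exact result $2^D\varphi_c/D\approx4.807$ for $D\to\infty$
\cite{maimbourg16}.

This limit provides a test of the two theories. Equation~\eqref{eq:f} depends on
$S_q$ alone, and $S_q$ is that of elastic spheres of diameter $\sigma-\delta$.
With the window measured in units of this diameter, our theory reproduces
Eq.~\eqref{eq:shift}. In the calculation of KSZ, the drag adds a term $-\gamma
j_{\vec q}$ to the force, which has no overlap with configurational observables.
The factor $A_q$ is therefore unchanged. It would predict a shift of up to ten
percent even as $\gamma\to\infty$, where the shift in fact vanishes.

\section{Discussion}
\label{sec:discussion}

Our results support the trend predicted by KSZ, namely that dissipation
postpones the arrest, but they assign it a different cause. If the elastic
structure factor is inserted into Eq.~\eqref{eq:f}, $\varphi_c$ does not depend on
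$\varepsilon$ at all. The shift comes from the change of structure that KSZ
neglect. Two grains separate more slowly than they approach, so they accumulate
near contact. This acts as a weak attraction of short range, which is known to
stabilize the fluid \cite{bergenholtz99}. Effective attractions of this kind have
been measured in vibrated layers \cite{bordallo09}.

The exact memory is the same for $j_{\vec q}$ and for $\jd_{\vec q}$, but the
mode-coupling approximation is not. The use of $\jd_{\vec q}$ is thus a choice,
for which there are three reasons. It reduces to the usual choice in
equilibrium. Its vertices are known exactly, whereas $j_{\vec q}$ leads to
velocity correlations in the vertices, as in Refs.~\cite{szamel15,szamel19}.
Finally, it passes the test of Sec.~\ref{sec:drag}. The vertices of $j_{\vec q}$
involve the kinetic stress, whose normal component has no excess near contact
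(Appendix~\ref{app:wall}). They differ at first order in $\ell$ from the vertices
of the equivalent elastic fluid.

Without drag we have no controlled calculation of $S_q(\varphi,\varepsilon)$, and
hence no controlled number for $\varphi_c(\varepsilon)$. A rough estimate results
if $\gamma$ in Eq.~\eqref{eq:shift} is replaced by the Enskog friction
$2^{D+1}\varphi\chi\sqrt{T/\pi}/\sigma$, where $\chi$ is the contact value of the
pair correlation function. For $\varepsilon$ close to one,
\begin{equation}
  \frac{\varphi_c(\varepsilon)}{\varphi_c(1)}-1\approx
  \frac{D\,(1-\varepsilon)}{2^D\varphi_c\chi}.
\end{equation}
With $\chi\approx6.5$ in $D=3$ and $\chi\approx7.6$ in $D=2$, the coefficient of
$1-\varepsilon$ is $0.11$ and $0.09$, respectively. The structural effect may
thus be as large as the shift that was attributed to $A_q$. This estimate is
heuristic, because $\ell$ is then comparable with the gaps.

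\section{Conclusion and Outlook}
\label{sec:conclusion}

We have derived the MCT of a driven granular fluid from its true stationary
state. The equation of motion \eqref{eq:exact}, the identity \eqref{eq:yvon} and
the bound \eqref{eq:bound} are exact. The closed equations need only the
approximations of the equilibrium theory. They cover rough spheres,
speed-dependent restitution and general driving, which were left open by KSZ, and
they place the glass transition strictly below jamming. For strong drag the
transition line is given by Eq.~\eqref{eq:shift}, independently of MCT.

Two predictions can be tested by simulation. A measured structure factor should
determine the granular $f_q$ through Eq.~\eqref{eq:f}, without a prefactor. At
strong drag, scattering functions for different $\varepsilon$ should collapse
when compared at equal effective packing fraction, with lengths in units of
$\sigma-\delta$.

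The main open problem is a theory of $S_q(\varphi,\varepsilon)$ without drag.
Mixtures also need further work. Equation~\eqref{eq:yvon} holds for each species
and contains no partial temperatures, but the density of one species may be
correlated with the current of another.

\appendix

\section{The Memory Kernel}
\label{app:kernel}

We take $s>0$ and define $\G=\R-\R\Z\R$. From $\Pj\R\Z=\Z\R\Pj=\Pj$ we get
$\Pj\G=\G\Pj=0$. Moreover,
\begin{equation}
  \label{eq:LG}
  (s-\Lv)\G=1-\Z\R,\qquad \G(s-\Lv)=1-\R\Z .
\end{equation}
Thus $\Qj(s-\Lv)\G=\Qj$, and $\G$ is the reduced resolvent.

For $Y=\G X$ we have $\Pj Y=0$ and hence
$\Re\avr{Y|X}=\Re\avr{Y|(s-\Lv)Y}=s\|Y\|^2$. It follows that
$\|X-sY\|^2=\|X\|^2-s^2\|Y\|^2$, so that
\begin{equation}
  \label{eq:contr}
  \|1-s\G\|\le1 .
\end{equation}

Using Eq.~\eqref{eq:LG} and $\R\Lv=s\R-1$, we find
\begin{equation}
  \label{eq:split}
  -(\Lv+\Lv\G\Lv)=\Z+s(1-s\G)-s(\R\Z+\Z\R).
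\end{equation}
The right-hand side is a bounded operator. This defines $\hat K$ for every
$\jd_{\vec q}$ of finite norm.

Equation~\eqref{eq:pos}, applied to $\Z\jd_{\vec q}$, gives
\begin{equation}
  s\|\R\Z\jd_{\vec q}\|^2=\Re\avr{\Z\jd_{\vec q}|\R\Z\jd_{\vec q}}
  =\Re\avr{\Z\jd_{\vec q}|\Pj\jd_{\vec q}}=Z .
\end{equation}
Here $Z$ is real by Eq.~\eqref{eq:Z}, because $\phi$ is real. In the same way,
$s\|\R^\dagger\Z^\dagger\jd_{\vec q}\|^2=Z$. We take the expectation value of
Eq.~\eqref{eq:split} in $\jd_{\vec q}$. The first term is $Z$. The second is
bounded by $s\|\jd_{\vec q}\|^2$ according to Eq.~\eqref{eq:contr}. By the
Cauchy-Schwarz inequality, each of the last two is bounded by $\|\jd_{\vec
q}\|\sqrt{sZ}$. This proves Eq.~\eqref{eq:bound}.

\section{The Criterion for Arrest}
\label{app:shell}

The map $\mathcal Tf=m[f]/(1+m[f])$ preserves the order of functions with values
in $[0,1]$. Its iterates, started from $f\equiv1$, decrease to the largest
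solution of Eq.~\eqref{eq:f} \cite{goetze95}. If $h\le\mathcal Th$, then $h$ lies
below every iterate by induction, and so $f\ge h$.

We choose $h=x$ on $I$ and $h=0$ elsewhere. Any $q,k,p\in I$ form a triangle. Let
$k_\perp$ be the length of the component of $\vec k$ normal to $\vec q$, and let
$\eta=(k^2-p^2)/2q$. Then
\begin{equation}
  \uvec q\cdot\vec k=\frac q2+\eta,\qquad
  \uvec q\cdot\vec p=\frac q2-\eta,\qquad
  k_\perp^2=\frac{k^2+p^2}2-\frac{q^2}4-\eta^2 .
\end{equation}
On the shell, $|k^2-p^2|\le9k_0^2/16$. Therefore $|\eta|\le9k_0/32\le9q/32$ and
$k_0/\sqrt2\le k_\perp\le5k_0/4$. In bipolar coordinates the volume element is
\begin{equation}
  d^Dk=\omega_{D-2}\,k_\perp^{D-3}\,\frac{kp}q\,dk\,dp
  \ge\tfrac45\,\omega_{D-2}\,\kappa_D\,k_0^{D-2}\,dk\,dp .
\end{equation}
Here $\omega_{D-2}$ is the area of the unit sphere in $D-1$ dimensions,
$\kappa_2=4/5$, and $\kappa_D=2^{(3-D)/2}$ for $D\ge3$.

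The bracket in Eq.~\eqref{eq:m} equals $\frac q2(c_k+c_p)+\eta(c_k-c_p)$. In the
norm of $L^2(I\times I)$,
\begin{equation}
  \|c_k\pm c_p\|^2=\frac{k_0}2\int_Ic_k^2\,dk\pm2\Big(\int_Ic_k\,dk\Big)^2 .
\end{equation}
The triangle inequality then gives
\begin{equation}
  \Big\|\frac q2(c_k+c_p)+\eta(c_k-c_p)\Big\|^2
  \ge\Big(\frac q2-\frac{9q}{32}\Big)^2\,\frac{k_0}2\int_Ic_k^2\,dk .
\end{equation}
Inserting these bounds into Eq.~\eqref{eq:m} yields $m[h](q)\ge g(k_0)x^2$ on
$I$, with
\begin{equation}
  a_D=\frac{49}{5120}\,\frac{\omega_{D-2}\,\kappa_D}{(2\pi)^D}.
\end{equation}
Hence $h\le\mathcal Th$ whenever $g(k_0)\,x(1-x)\ge1$. The largest such $x$ is the
one in Eq.~\eqref{eq:arrest}.

\section{The Expansion for Strong Drag}
\label{app:drag}

For the contact of particles $i$ and $j$, the normal $\vec e$ has the components
$\pm\uvec r_{ij}/\sqrt2$ on these two particles. We split the $ND$-dimensional
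velocity as $\vec v=v_e\vec e+\vec v_\parallel$. A collision maps $v_e$ to
$-\varepsilon v_e$ and leaves $\vec v_\parallel$ unchanged. Since $\vec
e\cdot\nabla\psi=0$, it also leaves $\vec v\cdot\nabla\psi$ unchanged. It\^o's
formula gives the exact relations
\begin{subequations}
\begin{align}
  \partial_t\avr\psi&=\avr{\vec v\cdot\nabla\psi},\\
  (\partial_t+\gamma)\avr{\vec v\cdot\nabla\psi}&=\avr{\vec v\cdot H\vec v},\\
  (\partial_t+2\gamma)\avr{\vec v\cdot H\vec v}
  &=2\gamma T_b\avr{\Delta\psi}+\avr{(\vec v\cdot\nabla)^3\psi}
  -\big\langle(1-\varepsilon^2)v_e^2\,\vec e\cdot H\vec e
  +2(1+\varepsilon)v_e\,\vec e\cdot H\vec v_\parallel\big\rangle_c ,
\end{align}
\end{subequations}
where $\avr{\cdot}_c$ is the mean sum over collisions per unit time, taken with
the incoming velocities. We combine the three equations, divide by $2\gamma T_b$,
and measure velocities in units of $\sqrt{T_b}$ and collision rates accordingly.
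With $\partial_t=\gamma\ell^2\partial_\tau$, the result is
\begin{multline}
  \label{eq:moment}
  \big(1+\tfrac12\ell^2\partial_\tau\big)\big(1+\ell^2\partial_\tau\big)\partial_\tau\avr\psi
  =\avr{\Delta\psi}+\frac\ell2\avr{(\vec v\cdot\nabla)^3\psi}\\
  -\frac\ell2(1-\varepsilon^2)\avr{v_e^2\,\vec e\cdot H\vec e}_c
  -\ell(1+\varepsilon)\avr{v_e\,\vec e\cdot H\vec v_\parallel}_c .
\end{multline}

Each correction carries an explicit power of $\ell$, so it suffices to evaluate
the averages at leading order. We use the standard boundary-layer form of the
distribution for $t\gg1/\gamma$:
\begin{enumerate}
\item Away from the faces, the velocities are Maxwellian up to $O(\ell)$.
\item Within a distance of order $\ell$ from one face, the distribution is $P_0$
  times a Maxwellian in $\vec v_\parallel$ times the stationary solution of the
  planar problem of Appendix~\ref{app:wall}. This product solves the Kramers
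  equation at leading order, because smooth collisions do not affect $\vec
  v_\parallel$.
\item Regions close to two or more faces have a volume of order $\ell^2$ and are
  taken to contribute $o(\ell)$. Two faces meet at an angle of at most $2\pi/3$,
  so Neumann functions are at worst of order $r^{3/2}$ at a distance $r$ from an
  edge. The derivatives in Eq.~\eqref{eq:moment} remain integrable there.
\end{enumerate}
The cubic moment is $O(\ell)$ in the bulk and $O(1)$ in a layer of width $\ell$,
so it contributes $o(\ell)$. The last term of Eq.~\eqref{eq:moment} is odd in
$\vec v_\parallel$ and vanishes at leading order. The remaining collision term is
$-\frac\ell2(1-\varepsilon^2)\mu_2\oint P_0\,\vec e\cdot H\vec e$, with $\mu_2$
defined below. This is Eq.~\eqref{eq:weak}, with
\begin{equation}
  \label{eq:Gdef}
  \Gamma(\varepsilon)=\tfrac12(1-\varepsilon^2)\,\mu_2 .
\end{equation}

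\section{The Inelastic Wall}
\label{app:wall}

In units of $\ell$ and $\sqrt{T_b}$, the planar problem reads
\begin{equation}
  \label{eq:kramers}
  u\,\partial_xF=\partial_u(u+\partial_u)F,\qquad x>0 .
\end{equation}
The solution $F(x,u)$ carries no flux and tends to the normalized Maxwellian as
$x\to\infty$. Particles reach the wall with speed $u>0$ at the rate
$\mu(du)=uF(0,-u)\,du$ and leave it with speed $\varepsilon u$. We write
$\mu_k=\int u^k\mu(du)$. For small $\varepsilon$ the total rate $\mu_0$ diverges
because of inelastic collapse \cite{cornell98,burkhardt06}, but only $\mu_1$ and
$\mu_2$ are needed.

Multiplying Eq.~\eqref{eq:kramers} by $u$ and integrating shows that the normal
stress $\int u^2F\,du$ does not depend on $x$. It equals one, and its value at
the wall gives $(1+\varepsilon)\mu_1=1$. Multiplying by $u^2$ and integrating
over $u$ and $x$ gives
\begin{equation}
  \label{eq:excess}
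  \int_0^\infty dx\Big[\int F\,du-1\Big]=\tfrac12(1-\varepsilon^2)\mu_2
  =\Gamma=\frac{1-\varepsilon}2\,\frac{\mu_2}{\mu_1}.
\end{equation}
Thus $\Gamma$ is the excess density, and it is positive for $\varepsilon<1$. At
$\varepsilon=1$, $F$ is Maxwellian and $\mu_2=\sqrt{2/\pi}$. This gives the slope
in Eq.~\eqref{eq:Gamma}.

For the upper bound we use $W(u)=(u+2)e^{-u}$. The function $e^{-x}W(u)$ is
annihilated by the backward operator $u\partial_x-u\partial_u+\partial_u^2$.
Stationarity therefore requires
\begin{equation}
  \int\mu(du)\,[W(\varepsilon u)-W(-u)]=0 .
\end{equation}
Since $W''(u)=ue^{-u}$, we have $W(\varepsilon u)\ge2-\varepsilon u\ge2-u$ for
$u\ge0$. As $(e^u-1)/u$ is increasing,
\begin{equation}
  W(\varepsilon u)-W(-u)\ge(u-2)(e^u-1)\ge\tfrac12(e^2-1)\,u(u-2).
\end{equation}
Hence $\mu_2\le2\mu_1$, and Eq.~\eqref{eq:excess} yields
$\Gamma\le1-\varepsilon$.

For $\varepsilon=0$ we start from the Milne solution $F_M$ of
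Eq.~\eqref{eq:kramers}. It vanishes for $x=0$, $u>0$, and its density behaves as
$n_M(x)\simeq x+x_M$ far from the wall. The derivative $F=\partial_xF_M$ also
solves Eq.~\eqref{eq:kramers}. It tends to the Maxwellian and carries no flux. By
Eq.~\eqref{eq:kramers}, it too vanishes for $x=0$, $u>0$. It therefore describes
a wall that releases every particle at rest, and
\begin{equation}
  \Gamma(0)=\int_0^\infty(n_M'-1)\,dx=x_M-n_M(0).
\end{equation}
The known values $x_M=-\zeta(1/2)\approx1.460$ and $n_M(0)\approx0.936$
\cite{marshall85} give $\Gamma(0)\approx0.52$.

\begin{thebibliography}{99}
\bibitem{goetze09} W. G\"otze, \emph{Complex Dynamics of Glass-Forming Liquids}
  (Oxford University Press, Oxford, 2009).
\bibitem{abate06} A. R. Abate and D. J. Durian, Phys. Rev. E \textbf{74}, 031308 (2006).
\bibitem{reis07} P. M. Reis, R. A. Ingale, and M. D. Shattuck, Phys. Rev. Lett.
  \textbf{98}, 188301 (2007).
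\bibitem{gholami11} I. Gholami, A. Fiege, and A. Zippelius, Phys. Rev. E
  \textbf{84}, 031305 (2011).
\bibitem{berthier13} L. Berthier and J. Kurchan, Nat. Phys. \textbf{9}, 310 (2013).
\bibitem{ghimenti24} F. Ghimenti, L. Berthier, G. Szamel, and F. van Wijland,
  arXiv:2404.14863.
\bibitem{szamel15} G. Szamel, E. Flenner, and L. Berthier, Phys. Rev. E
  \textbf{91}, 062304 (2015); G. Szamel, Phys. Rev. E \textbf{93}, 012603 (2016).
\bibitem{szamel19} G. Szamel, J. Chem. Phys. \textbf{150}, 124901 (2019).
\bibitem{kranz10} W. T. Kranz, M. Sperl, and A. Zippelius, Phys. Rev. Lett.
  \textbf{104}, 225701 (2010).
\bibitem{sperl12} M. Sperl, W. T. Kranz, and A. Zippelius, EPL \textbf{98}, 28001 (2012).
\bibitem{kranz13} W. T. Kranz, M. Sperl, and A. Zippelius, Phys. Rev. E
  \textbf{87}, 022207 (2013); arXiv:1212.1588.
\bibitem{kranz18} W. T. Kranz, F. Frahsa, A. Zippelius, M. Fuchs, and M. Sperl,
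  Phys. Rev. Lett. \textbf{121}, 148002 (2018).
\bibitem{kranz20} W. T. Kranz, F. Frahsa, A. Zippelius, M. Fuchs, and M. Sperl,
  Phys. Rev. Fluids \textbf{5}, 024305 (2020); arXiv:1710.04475.
\bibitem{soto01} R. Soto and M. Mareschal, Phys. Rev. E \textbf{63}, 041303 (2001).
\bibitem{pago01} I. Pagonabarraga, E. Trizac, T. P. C. van Noije, and M. H. Ernst,
  Phys. Rev. E \textbf{65}, 011303 (2001).
\bibitem{yuste26} S. B. Yuste and A. M. Puertas, arXiv:2607.18090.
\bibitem{eberle24} A. Eberle and F. L\"orler, arXiv:2402.05041.
\bibitem{mori65} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965).
\bibitem{marcolongo16} A. Marcolongo, P. Umari, and S. Baroni, Nat. Phys.
  \textbf{12}, 80 (2016).
\bibitem{goetze95} W. G\"otze and L. Sj\"ogren, J. Math. Anal. Appl.
  \textbf{195}, 230 (1995).
\bibitem{donev05} A. Donev, S. Torquato, and F. H. Stillinger, Phys. Rev. E
  \textbf{71}, 011105 (2005).
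\bibitem{bergenholtz99} J. Bergenholtz and M. Fuchs, Phys. Rev. E \textbf{59},
  5706 (1999); L. Fabbian, W. G\"otze, F. Sciortino, P. Tartaglia, and F. Thiery,
  Phys. Rev. E \textbf{59}, R1347 (1999).
\bibitem{marconi07} U. Marini Bettolo Marconi, P. Tarazona, and F. Cecconi,
  J. Chem. Phys. \textbf{126}, 164904 (2007).
\bibitem{barker67} J. A. Barker and D. Henderson, J. Chem. Phys. \textbf{47}, 4714 (1967).
\bibitem{franosch97} T. Franosch, M. Fuchs, W. G\"otze, M. R. Mayr, and A. P. Singh,
  Phys. Rev. E \textbf{55}, 7153 (1997).
\bibitem{bayer07} M. Bayer \emph{et al.}, Phys. Rev. E \textbf{76}, 011508 (2007).
\bibitem{maimbourg16} T. Maimbourg, J. Kurchan, and F. Zamponi, Phys. Rev. Lett.
  \textbf{116}, 015902 (2016).
\bibitem{bordallo09} R. A. Bordallo-Favela \emph{et al.}, Eur. Phys. J. E
  \textbf{28}, 395 (2009).
\bibitem{cornell98} S. J. Cornell, M. R. Swift, and A. J. Bray, Phys. Rev. Lett.
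  \textbf{81}, 1142 (1998).
\bibitem{burkhardt06} T. W. Burkhardt and S. N. Kotsev, Phys. Rev. E \textbf{73},
  046121 (2006).
\bibitem{marshall85} T. W. Marshall and E. J. Watson, J. Phys. A \textbf{18},
  3531 (1985); \textbf{20}, 1345 (1987).
\end{thebibliography}

\end{document}
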